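\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The roots of the Hankel determinants of kissing polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe, for every degree $n$, the set of all complex frequencies $\omega$ at which the polynomial $p_n$ orthogonal with respect to $\ee^{\ii\omega x}$ on $[-1,1]$ fails to exist. These frequencies are the roots of a Hankel determinant. We prove that the roots in the right half-plane are simple and in natural bijection with $\{0,\ldots,n-1\}\times\{1,2,\ldots\}$. We also prove that, for every $n$, they lie in $n\RR$, where $\RR$ is an explicit domain. As $n\to\infty$ they fill this domain with an explicit density, and each root in the bulk is located with an error that tends to zero. In particular, $p_n$ exists whenever $|\omega|\le 1.32548\ldots\times n$, and the constant is optimal. One ingredient is a non-asymptotic existence criterion for orthogonal polynomials with a general analytic, non-vanishing complex weight.

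\smallskip\noindent
\emph{Keywords:} orthogonal polynomials, Hankel determinants, order stars, Painlev\'e V, quasiconformal maps.
\end{abstract}

\section{Kissing polynomials at complex frequencies}

\subsection{Introduction and motivation}

The \emph{kissing polynomial} $p_n$ is the monic polynomial of degree $n$ such that
\[
\int_{-1}^1 p_n(x)x^l\ee^{\ii\omega x}\,\dd x=0,\qquad l=0,\ldots,n-1.
\]
For real $\omega$, its zeros are the nodes of the Gaussian rule for highly oscillatory integrals that was proposed in \cite{ADHW}. The weight is not positive, so the first question is whether $p_n$ exists. It exists and is unique precisely when the \emph{Hankel determinant}
\begin{equation}\label{eq:h}
h_{n-1}(\omega)=\det\left(\int_{-1}^1x^{i+l}\ee^{\ii\omega x}\,\dd x\right)_{i,l=0}^{n-1}
\end{equation}
does not vanish. This is an even entire function, real on the real axis and positive on the imaginary axis, so it is enough to study its roots in the right half-plane.

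Celsus, Dea\~no, Huybrechs and Iserles \cite{CDHI} proved that $h_{n-1}$ has no real roots if $n$ is even. They observed that the complex roots arrange themselves in layers, which they likened to onion peels, and approximated these layers for fixed $n$ as $|\omega|\to\infty$. They also pointed out that the roots are the poles of a solution of the $\sigma$-Painlev\'e V equation, and that locating such poles is a problem of independent interest.

Later work has treated the regime $\omega=n\lambda$, $n\to\infty$, by Riemann--Hilbert methods. For $\lambda>0$, the zeros of $p_n$ gather on one arc if $\lambda<\lambda_c=1.32548\ldots$ \cite{Deano} and on two arcs if $\lambda>\lambda_c$ \cite{CS}. Complex $\lambda$ is considered in \cite{BCD}. These results concern sufficiently large $n$. They do not enumerate the roots of a given determinant, nor do they give a sharp root-free region for it. The present paper does both, and then finds the limiting position of the roots.

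\subsection{Existence and the onion peel pattern}

For $\re\lambda>0$, using the principal square root, let
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_0(\lambda)&=\tfrac12\re\sqrt{4+\lambda^2}-\log\left|\frac{2+\sqrt{4+\lambda^2}}{\lambda}\right|,\\
\psi_+(\lambda)&=\re(\theta-\sinh\theta),\quad\text{where }\lambda=\ii(1+\cosh\theta),\ \re\theta>0,
\end{aligned}
\end{equation}
and $\psi_-(\lambda)=\psi_+(\bar\lambda)$. We set
\[
\RR=\{\lambda:\ \re\lambda>0,\ \psi_0(\lambda)>0,\ \psi_+(\lambda)>0,\ \psi_-(\lambda)>0\}.
\]
The radial derivative of $\psi_0$ is $\re\sqrt{4+\lambda^2}/(2|\lambda|)>0$, so $\psi_0$ increases from $-\infty$ to $+\infty$ on each ray. With $s=\frac12\re\sqrt{4+\lambda^2}$ as a parameter, its zero set is
\begin{equation}\label{eq:eye}
\lambda=2\sqrt{s^2-s\tanh s}\pm2\ii\sqrt{s\coth s-s^2},\qquad 0<s\le s_0,\quad s_0\tanh s_0=1 .
\end{equation}
This is half of the boundary of the `eye' that is familiar from the theory of Bessel functions \cite[\S10.20]{DLMF}. On it $|\lambda|^2=8s/\sinh2s$, so $|\lambda|$ decreases from $2$, at the corners $\pm2\ii$, to $\lambda_c$, on the real axis. The functions $\psi_\pm$ are positive on the real axis and, with $s=\re\theta$, they vanish on the curves
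\begin{equation}\label{eq:outer}
\lambda=\sqrt{\sinh^2s-s^2}\pm\ii(1+s\coth s),\qquad s>0 .
\end{equation}
Thus $\RR$ is the simply connected domain bounded by the arc \eqref{eq:eye} and the two curves \eqref{eq:outer}, which run from $\pm2\ii$ to infinity. Our results are as follows.

\begin{enumerate}
\item For every $n$, the roots of $h_{n-1}$ in the right half-plane are simple and carry canonical labels $\omega_{j,k}$, where $0\le j\le n-1$ and $k\ge1$. Each label occurs exactly once (Theorem~\ref{thm:count}). The index $j$ identifies the peel and $k$ the position along it (Proposition~\ref{prop:peel}).
\item For every $n$, $j$ and $k$, we have $\omega_{j,k}\in n\RR$ (Theorem~\ref{thm:region}).
\item There is a diffeomorphism $W:(0,1)\times(0,\infty)\to\RR$, determined by complete elliptic integrals, such that in the bulk
\[
\omega_{j,k}=nW\!\left(\frac{j+\frac12}{n},\frac{k-\frac12}{n}\right)+\OO(n^{-1/4}).
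\]
Hence the scaled roots have an explicit limiting density, positive throughout $\RR$, and the region in the second statement cannot be reduced (Theorem~\ref{thm:asymp}).
\end{enumerate}

The existence of even-degree polynomials for real $\omega$, proved in \cite{CDHI}, is an immediate consequence of the first statement. The eye is the genus zero region of \cite{BCD}. The curves \eqref{eq:outer} do not appear in the phase portrait given there, and $\RR$ is strictly smaller than the genus one region of that paper. We make no use of that description.

Several of our tools have been used before in other settings. Order stars are due to Wanner, Hairer and N{\o}rsett \cite{WHN}; see also \cite{IN}. Labelling exceptional parameters by the combinatorics of a branched covering follows Eremenko and Gabrielov \cite{EG} and, for rational solutions of Painlev\'e IV, Masoero and Roffelsen \cite{MR}. The exclusion of roots by an operator norm bound is in the spirit of the Borodin--Okounkov formula \cite{BO} and of Bertola's work on Painlev\'e II \cite{Bertola}; a related pole-free result is \cite{HXZ}. The surgery in Section~\ref{sec:asymp} is suggested by the comparison between grafting and flat surfaces, cf.\ \cite{Gupta}.

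The paper is arranged as follows. In Section~\ref{sec:count} we associate an order star with each root and classify the stars that occur. In Section~\ref{sec:exist} we prove an existence criterion for general complex weights and deduce the root-free regions. In Section~\ref{sec:asymp} we compare each star with a flat surface, and this locates the roots for large $n$. Throughout, $n\ge1$ and $m=n-1$.

\section{Enumeration of the roots}\label{sec:count}

\subsection{Two-point approximation of the exponential}

We begin by showing that $h_{n-1}$ vanishes exactly when a rational approximant of the exponential satisfies one interpolation condition more than expected.

\begin{lemma}\label{lem:pade}
Let $\omega\ne0$, and let $\mathcal F$ be the space of functions
\begin{equation}\label{eq:F}
F(t)=A(t)\ee^{\ii\omega t/2}-B(t)\ee^{-\ii\omega t/2},\qquad \deg A,\deg B\le m,
\end{equation}
that vanish to order at least $n$ at both $t=1$ and $t=-1$. Then $h_{n-1}(\omega)=0$ if and only if $\mathcal F\neq\{0\}$. In that case $\dim\mathcal F=1$, the root $\omega$ is simple, and
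\[
R(t)=\ee^{\ii\omega t}\frac{A(t)}{B(t)}
\]
has exactly $m$ zeros and $m$ poles, all simple. The function $R-1$ vanishes to order exactly $n$ at $\pm1$, and $R$ has no other critical points.
\end{lemma}

\begin{proof}
For a polynomial $p$ of degree at most $m$, put
\[
F_p(t)=\tau^n\int_{-1}^1p(x)\ee^{\ii\tau x}\,\dd x,\qquad \tau=\frac{\omega(1+t)}2 .
\]
Integration by parts shows that $F_p$ has the form \eqref{eq:F}, with $A(-1)$ a nonzero multiple of $p^{(m)}$. The functions \eqref{eq:F} are the solutions of a linear differential equation of order $2n$ with constant coefficients. Those that vanish to order $n$ at $-1$ therefore form a space of dimension $n$, and so they are precisely the $F_p$. Moreover, $F_p$ vanishes to order $n$ at $1$ if and only if $p$ is orthogonal to $1,x,\ldots,x^m$. Hence $\mathcal F$ is isomorphic to the kernel of the matrix in \eqref{eq:h}.

Let $0\ne F\in\mathcal F$. Neither $A$ nor $B$ is identically zero, since the other would then have $2n$ zeros. The Wronskian of $B\ee^{-\ii\omega t/2}$ and $F$ is
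\[
\ii\omega AB+A'B-AB'.
\]
It is a polynomial of degree $\deg A+\deg B\le2m$, and it vanishes to order at least $m$ at $\pm1$. Consequently $\deg A=\deg B=m$, and the Wronskian is a nonzero multiple of $(t^2-1)^m$. It follows that $B(\pm1)\neq0$ and that $F$ has order exactly $n$ at $\pm1$; hence also $A(\pm1)\neq0$. It follows too that $AB$ has only simple zeros. This proves the assertions about $R$. Since $\deg A=m$ for every nonzero $F\in\mathcal F$, we have $\dim\mathcal F=1$.

Let $F=F_p$ and let $\mathbf p$ be the coefficient vector of $p$. The Hankel matrix is symmetric with kernel $\C\mathbf p$, so its adjugate is $c\,\mathbf p\mathbf p^{\top}$ with $c\neq0$. Therefore
\[
h_{n-1}'(\omega)=\ii c\int_{-1}^1xp(x)^2\ee^{\ii\omega x}\,\dd x=\ii c\,\frac{p^{(m)}}{m!}\int_{-1}^1x^np(x)\ee^{\ii\omega x}\,\dd x .
\]
This is nonzero, because $A(-1)\ne0$ and $F$ has order exactly $n$ at $1$.
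\end{proof}

\subsection{The order star}

Given a root $\omega$, we consider the \emph{order star} $\Gamma=\{t:|R(t)|=1\}$. Near infinity $R=\ee^w$, where $w=\ii\omega t+\OO(1)$ is single-valued and univalent. So the only asymptotic values of $R$ are $0$ and $\infty$. We regard $\Gamma\cup\{\infty\}$ as a graph on the sphere, with vertices $\pm1$ of valency $2n$ and a vertex $\infty$ of valency $2$. There are two unbounded faces: $\Omega_-$, where $|R|<1$, and $\Omega_+$, where $|R|>1$.

\begin{lemma}\label{lem:star}
The function $\log R$ maps $\Omega_-$ and $\Omega_+$ conformally onto the left and the right half-plane. The set $\Gamma$ consists of
\begin{enumerate}
\item a simple curve $L$ that comes from infinity, passes through both points $\pm1$ and returns to infinity;
\item $2m$ loops, called \emph{petals}, with $m$ at each of the points $\pm1$. Each petal bounds a face that contains exactly one zero or pole of $R$.
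\end{enumerate}
If $L$ is oriented so that $\arg R$ increases, then the petals on its left enclose the poles and those on its right enclose the zeros.
\end{lemma}

\begin{proof}
The map $R:\Omega_-\setminus R^{-1}(0)\to\{0<|R|<1\}$ is a connected covering with infinitely many sheets, hence it is the universal covering. Its domain is thus simply connected, so $\Omega_-$ contains no zeros and $\log R$ is conformal there. The same argument applies to $\Omega_+$. On a bounded face, $R$ or $1/R$ is a proper unramified map onto the unit disc, hence a conformal one. There are therefore $2m$ bounded faces. All faces are simply connected, so the graph is connected.

The boundary of a bounded face covers the unit circle once, and so it passes just once through a point where $R=1$. By connectedness it contains a vertex, and therefore it is a single loop at $1$ or at $-1$. These $2m$ loops use all but four of the $4n$ edge-ends at $\pm1$. At each of these two points the number of remaining ends is even, and it is nonzero by connectedness. After the loops are removed we are left with a connected graph on three vertices, each of valency two. This is a triangle, and it gives $L$.

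With the stated orientation, $\Omega_-$ lies on the left of $L$. The petals on that side are adjacent to $\Omega_-$, so $|R|>1$ inside them. Likewise $|R|<1$ inside the petals on the right.
\end{proof}

\begin{definition}
The root $\omega$ has \emph{type} $(j,k)$ if there are $j$ petals on the left of $L$ at the first of the two points $\pm1$ that $L$ visits, and $\arg R$ increases by $2\pi k$ along the \emph{middle edge}, the part of $L$ between these two points.
\end{definition}

Here $0\le j\le m$, and $k$ is a positive integer because $R(\pm1)=1$. As there are $m$ poles, the second vertex has $m-j$ petals on the left and $j$ on the right. The root $-\omega$ corresponds to the function $R(-t)$ and has the same type as $\omega$.

\begin{theorem}\label{thm:count}
For every $n\ge1$, all roots of $h_{n-1}$ are simple. For each $j\in\{0,\ldots,n-1\}$ and $k\in\{1,2,\ldots\}$ there is exactly one root $\omega_{j,k}$ of type $(j,k)$ in the right half-plane, and there are no other roots there. Moreover,
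\begin{equation}\label{eq:conj}
\overline{\omega_{j,k}}=\omega_{n-1-j,k}.
\end{equation}
\end{theorem}

\begin{proof}
We have seen that every root is simple and has a type. Suppose that two roots, with functions $R_1$ and $R_2$, have the same type. Match the faces of the two stars. On each face take the branch of $R_2^{-1}\circ R_1$ that matches the corners. These branches agree along the edges, and they define a conformal automorphism of $\C$ that preserves $\{1,-1\}$. Thus $R_2(\pm t)=R_1(t)$, and the two roots agree up to sign.

Conversely, given $(j,k)$, draw the corresponding graph. Give each petal length $2\pi$, the middle edge length $2\pi k$, and the two outer edges infinite length. Fill the left and right unbounded faces with the half-planes $\re w<0$ and $\re w>0$, and put $R=\ee^w$ there. Fill the left petals with copies of $\{|R|>1\}\cup\{\infty\}$ and the right petals with copies of $\{|R|<1\}$. Glue by arc length, with $R=1$ at the vertices. We obtain a Riemann surface on which $R$ is meromorphic and $R-1$ has order $n$ at both vertices.

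Each half-plane borders $m$ petals, so the two coordinates $w$ can be chosen to agree on both outer edges. The end of the surface is then a neighbourhood of infinity in the $w$-plane. Adding one point gives a sphere, on which $\dd R/R$ is meromorphic with a double pole at the new point. Choose a coordinate $t$ that places this point at $\infty$ and the vertices at $\pm1$. Then $R=\ee^{\ii\omega t}A/B$ with $\omega\neq0$ and $\deg A=\deg B=m$. By Lemma~\ref{lem:pade}, $\pm\omega$ are roots of type $(j,k)$. Exactly one of them lies in the right half-plane, since there are no roots on the imaginary axis.

Finally, the function that belongs to $\bar\omega$ is $1/\overline{R(\bar t)}$. Its star is the mirror image of $\Gamma$, with the orientation of $L$ preserved and the two sides exchanged. This gives \eqref{eq:conj}.
\end{proof}

By \eqref{eq:conj}, $\omega_{j,k}$ is real if and only if $2j=n-1$. We recover the existence theorem of \cite[Section 4]{CDHI}, together with its counterpart for odd degree.

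\begin{corollary}
The polynomial $p_{2N}$ exists for all real $\omega$. The positive frequencies at which $p_{2N+1}$ fails to exist are exactly $\omega_{N,1},\omega_{N,2},\ldots$.
\end{corollary}

For example, $h_0=2\sin\omega/\omega$ has the single string $\omega_{0,k}=\pi k$, while $h_1=4(\omega^2-\sin^2\omega)/\omega^4$ has two complex conjugate strings.

\subsection{The peels}

We next show that the strings with fixed $j$ are the layers observed in \cite[Section 5]{CDHI}.

\begin{proposition}\label{prop:peel}
For all $n$, $j$ and $k$ we have $|\omega_{j,k}|\ge\pi(k-n+1)$. For fixed $n$,
\[
\omega_{j,k}=\pi k+\ii(n-1-2j)\log k+\OO(1),\qquad k\to\infty .
\]
\end{proposition}

\begin{proof}
The curves $\arg R=\mathrm{const}$ that cross the middle edge sweep out a strip. Its two boundary curves pass through $-1$ and $1$, so some subsegment of $[-1,1]$ crosses it. Along this subsegment $\arg R$ changes by $2\pi k$. The exponential contributes at most $2|\omega|$ to this change, and each zero or pole at most $\pi$. This proves the inequality.

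Now let $k\to\infty$, so that $|\omega|\to\infty$, and choose the sign of $\omega$ so that $L$ visits $-1$ first. If $t_l$ are the zeros and poles of $R$, then
\begin{equation}\label{eq:logder}
\frac{R'}{\ii\omega R}=\frac{(t^2-1)^m}{\prod_l(t-t_l)}=1+\frac1{\ii\omega}\sum_l\frac{\pm1}{t-t_l}.
\end{equation}
Outside the union $\mathcal U$ of the discs $|t-t_l|<20m/|\omega|$, this differs from $1$ by at most $1/10$. By the argument principle, each component of $\mathcal U$ contains $1$ or $-1$. Hence there are discs $\Delta_\pm$, centred at $\pm1$ and of radius $C/|\omega|$, such that $\mathcal U$ lies in the concentric discs of half that radius.

Along $\Gamma\setminus\mathcal U$ we have $|\dd\arg R|\ge0.9\,|\omega\,\dd t|$. Each petal therefore stays within $\OO(1/|\omega|)$ of its vertex. So $\Delta_-$ contains $j$ poles and $m-j$ zeros, and $\Delta_+$ contains $m-j$ poles and $j$ zeros.

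Along $L\setminus\mathcal U$ we have $\re(\omega\,\dd t)\ge\frac12|\omega\,\dd t|$. Thus an arc of $L$ that leaves one of the discs and returns to it has length $\OO(1/|\omega|)$, and $L$ cannot travel between the discs in both directions. The middle edge consequently consists of an arc $\gamma$ from $\partial\Delta_-$ to $\partial\Delta_+$, outside the discs, and two end pieces within $\OO(1/|\omega|)$ of $\mp1$. The end pieces contain $\OO(1)$ zeros of $F$, because the functions $z\mapsto F(\pm1+z/\omega)$ lie in a fixed finite-dimensional space of entire functions. Hence $\arg R$ changes by $2\pi k+\OO(1)$ along $\gamma$. Since $\re(\omega t)$ is monotone on $\gamma$, each $\arg(t-t_l)$ changes by less than $2\pi$. Integrating \eqref{eq:logder} along $\gamma$ gives
\[
2\pi\ii k=2\ii\omega+2(m-2j)\log|\omega|+\OO(1).
\]
In particular $\re\omega>0$ for large $k$, and the expansion follows.
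\end{proof}

\section{Existence in every degree}\label{sec:exist}

\subsection{A criterion for general complex weights}

In this subsection the weight is $\ee^{V(x)}$, where $V$ is an arbitrary complex-valued analytic function. By a \emph{lens} we mean the closed region bounded by two circular arcs from $-1$ to $1$, one in the upper and one in the lower half-plane. With $\sqrt{z^2-1}\sim z$ at infinity, put
\begin{equation}\label{eq:phi}
\phi_n(z)=n\log\bigl(z+\sqrt{z^2-1}\bigr)+\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{V(z)-V(x)}{z-x}\,\frac{\dd x}{\sqrt{1-x^2}} .
\end{equation}
The steepest descent method \cite{KMVV} gives existence for large $n$ because $\ee^{-2\phi_n}$ is small on the boundary of a lens. We show that the bound $|\ee^{-2\phi_n}|\le1$ is already enough.

\begin{theorem}\label{thm:lens}
Let $V$ be analytic in a neighbourhood of a lens, and suppose that $\re\phi_n\ge0$ on its two boundary arcs. Then the monic orthogonal polynomial of degree $n$ for the weight $\ee^{V}$ on $[-1,1]$ exists and is unique.
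\end{theorem}

\begin{proof}
Let $p$ have degree less than $n$ and be orthogonal to $1,\ldots,x^{n-1}$. We must prove that $p=0$. We have
\[
q(z)=\int_{-1}^1\frac{p(x)\ee^{V(x)}}{z-x}\,\dd x=\OO(z^{-n-1}),\qquad z\to\infty .
\]
The substitution
\begin{equation}\label{eq:v}
z=\frac{1+v^2}{1-v^2},\qquad \sqrt{z^2-1}=\frac{2v}{1-v^2},\qquad u:=z+\sqrt{z^2-1}=\frac{1+v}{1-v}
\end{equation}
maps $\re v>0$ onto the exterior of $[-1,1]$, and $v=1$ to $\infty$. The positive and negative imaginary half-axes correspond to the upper and lower sides of the interval. The boundary arcs of the lens correspond to two rays $\ell_\pm=\{\arg v=\alpha_\pm\}$, where $-\pi/2<\alpha_-<0<\alpha_+<\pi/2$.

The function
\[
S=\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{V(x)}{z-x}\,\frac{\dd x}{\sqrt{1-x^2}}
\]
is bounded and analytic for $\re v>0$. It satisfies $S(v)+S(-v)=V$ on the imaginary axis, and $\varepsilon:=\ee^{-2\phi_n}=u^{-2n}\ee^{2S-V}$ in the lens. Define
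\[
f(v)=\frac{\sqrt v}{1-v^2}\,p\,u^{-n}\ee^{S},\qquad g(v)=\frac{\sqrt v}{1-v^2}\,q\,u^{n}\ee^{-S}.
\]
Both functions are analytic for $\re v>0$, including at $v=1$. They are $\OO(|v|^{1/2}\log|v|)$ at $0$ and $\OO(|v|^{-3/2}\log|v|)$ at $\infty$. The relation $q(x+\ii0)-q(x-\ii0)=-2\pi\ii\,p\,\ee^V$ becomes
\[
g(-v)=2\pi f(v)\mp\ii\,\varepsilon(v)g(v),\qquad v\in\pm\ii(0,\infty).
\]
We insert this into Cauchy's formula
\[
g(v)=\frac1{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\frac{g(-v')}{v'+v}\,\dd v',\qquad \re v>0 .
\]
The term with $f$ integrates to zero, as we see by closing the contour to the right. In the other term we rotate the two half-axes onto $\ell_\pm$, which is allowed because $\varepsilon$ is analytic and bounded in between. With both rays oriented away from the origin,
\begin{equation}\label{eq:int}
g(v)=-\frac1{2\pi}\int_{\ell_+\cup\ell_-}\frac{\varepsilon(v')g(v')}{v'+v}\,\dd v' .
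\end{equation}

Let $G_\pm(r)$ and $\varepsilon_\pm(r)$ be the values of $\sqrt v\,g(v)$ and $\varepsilon(v)$ at $v=\ee^{r+\ii\alpha_\pm}$. Then $G=(G_+,G_-)\in L^2(\mathbb R;\C^2)$, and \eqref{eq:int} reads
\[
G_a(r)=-\frac1{2\pi}\sum_{b=\pm}\int_{\mathbb R}\frac{\varepsilon_b(r')G_b(r')\,\dd r'}{2\cosh\frac12\bigl(r-r'+\ii(\alpha_a-\alpha_b)\bigr)},\qquad a=\pm .
\]
For $|\alpha|<\pi$ we have
\[
\int_{\mathbb R}\frac{\ee^{-\ii\nu r}\,\dd r}{2\cosh\frac12(r+\ii\alpha)}=\frac{\pi\ee^{-\alpha\nu}}{\cosh\pi\nu}.
\]
So the Fourier transform of $G$ is obtained from that of $\varepsilon G$ on multiplying by the rank one matrix
\[
-\frac{1}{2\cosh\pi\nu}\Bigl(\ee^{-(\alpha_a-\alpha_b)\nu}\Bigr)_{a,b=\pm},\qquad\text{whose norm is}\quad \frac{\cosh(\alpha_+-\alpha_-)\nu}{\cosh\pi\nu}.
\]
This norm is less than $1$ for all $\nu\ne0$. If $G\neq0$, Plancherel's theorem gives $\|G\|<\|\varepsilon G\|\le\|G\|$, which is absurd. Hence $q=0$, and so $p=0$.
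\end{proof}

\begin{remark}
The hypothesis persists when $n$ increases. On the two arcs, $|\sqrt{z^2-1}|/\log|u|$ is bounded. For a general analytic oscillator $V=\ii\omega\varrho(x)$, the theorem therefore gives existence in all degrees $n\ge C|\omega|$, where $C$ can be read off from \eqref{eq:phi}. For $\varrho(x)=x$ it gives the best possible constant, as we now show.
\end{remark}

\subsection{The root-free regions}

\begin{theorem}\label{thm:region}
For every $n\ge1$, all roots of $h_{n-1}$ in the right half-plane lie in $n\RR$. In particular, $p_n$ exists for all complex $\omega$ with $|\omega|\le\lambda_cn$.
\end{theorem}

The second assertion follows from the first and \eqref{eq:eye}. The first follows from the next two lemmas and complex conjugation. In both lemmas $\omega=n\lambda$ with $\re\lambda>0$.

\begin{lemma}
If $\psi_0(\lambda)\le0$, then $h_{n-1}(\omega)\neq0$.
\end{lemma}

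\begin{proof}
We apply Theorem~\ref{thm:lens} with $V=\ii\omega x$. Writing $\ii\lambda/2=\mu_1+\ii\mu_2$, so that $\mu_2>0$, we have
\[
\phi_n/n=\log u+(\mu_1+\ii\mu_2)\sqrt{z^2-1}.
\]
Since $|u|>1$, a lens that satisfies the hypothesis for $\lambda$ also satisfies it for $c\lambda$, $0<c<1$. As $\psi_0$ increases along rays, we may assume that $\psi_0(\lambda)=0$.

On the ray $v=\ee^{r+\ii\alpha}$, put $T=\tanh r$ and $y=\cos\alpha/\cosh r$. Then \eqref{eq:v} gives $\log|u|=\operatorname{artanh}y$ and $\sqrt{z^2-1}=-1/\sinh(r+\ii\alpha)$. Hence
\begin{equation}\label{eq:ray}
\frac{\re\phi_n}{n}=\frac{y}{1-y^2}\Bigl[K\bigl((1-T^2)\cos^2\alpha\bigr)-\mu_1T-\mu_2\tan\alpha\Bigr],
\end{equation}
where
\[
K(x)=(1-x)\frac{\operatorname{artanh}\sqrt x}{\sqrt x}=1-\sum_{l\ge1}\frac{2x^l}{4l^2-1}\ge0 .
\]
If $\alpha$ is close to $-\pi/2$, the bracket in \eqref{eq:ray} is positive for all $T\in(-1,1)$. This gives the lower arc.

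We claim that the bracket is convex in $T$. Put $x=(1-T^2)\cos^2\alpha$. As $K''\le0$ and $T^2\cos^2\alpha\le1-x$, its second derivative satisfies
\begin{align*}
2\cos^2\alpha\,\bigl[-K'(x)+2T^2\cos^2\alpha\,K''(x)\bigr]&\ge2\cos^2\alpha\,\bigl[-K'(x)+2(1-x)K''(x)\bigr]\\
&=2\cos^2\alpha\sum_{l\ge1}\frac{2l\,x^{l-1}}{(2l+1)(2l+3)}>0 .
\end{align*}
Now $\phi_n$ has a critical point at $z_*=2\ii/\lambda$, which lies in the upper half-plane, and $\re\phi_n(z_*)=-n\psi_0(\lambda)=0$. Take as upper arc the one through $z_*$. On it the bracket has a double zero, so by convexity it is nonnegative.
\end{proof}

\begin{lemma}
If $\psi_+(\lambda)\le0$, then $h_{n-1}(\omega)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is a root, and put $a=\omega/2$ and $\tau=at$. By Lemma~\ref{lem:pade} there is a nonzero function $F=A(\tau)\ee^{\ii\tau}-B(\tau)\ee^{-\ii\tau}$, with $\deg A,\deg B\le m$, that vanishes to order $n$ at $\pm a$. It is unique up to a factor, so it is even or odd, and $B(\tau)=\pm A(-\tau)$. Define
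\[
f=\frac{A}{(\tau+a)^n},\qquad g=\frac{B}{(\tau-a)^n},\qquad E=\ee^{2\ii\tau}\left(\frac{\tau+a}{\tau-a}\right)^n .
\]
With $\theta$ as in \eqref{eq:psi}, the point $\tau_0=\frac12\ii n\sinh\theta$ is a critical point of $E$, and
\[
\frac{\tau_0+a}{\tau_0-a}=-\ee^{\theta},\qquad |E(\tau_0)|=\ee^{n\psi_+(\lambda)}\le1 .
\]
Let $c=\im\tau_0$. Then $c\ge\frac n2\re\theta>0$ and $\im a-c=\frac n2\re(1+\ee^{-\theta})>0$.

The map $(\tau+a)/(\tau-a)$ sends the line $\im\tau=c$ to a circle through $1$. Its modulus along the line is stationary at $\tau_0$ and exceeds $1$ there, so $\tau_0$ is the unique maximum. Hence $|E|<1$ on the line, except possibly at $\tau_0$.

The function $Ef-g=\ee^{\ii\tau}F/(\tau-a)^n$ belongs to the Hardy space $H^2(\im\tau>c)$, while $g\in H^2(\im\tau<c)$. These spaces are orthogonal in $L^2$ of the line. Writing $\|\cdot\|_c$ for the norm on the line $\im\tau=c$, we obtain
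\[
\|g\|_c\le\|Ef\|_c<\|f\|_c\le\|f\|_{-c}=\|g\|_c .
\]
Here the third step uses $f\in H^2(\im\tau>-c)$, and the last uses $B(\tau)=\pm A(-\tau)$. This is a contradiction.
\end{proof}

\section{Location of the roots for large degree}\label{sec:asymp}

\subsection{A family of flat surfaces}

We now replace each cluster of petals by a single cylinder. Let $0<\xi<1$ and $\eta>0$. Consider a plane graph shaped like an oriented line that carries two bubbles. It consists of an infinite edge, a pair of parallel edges, a middle edge, a second pair of parallel edges and another infinite edge. The middle edge has length $2\pi\eta$. The left and right edges of the first bubble have lengths $2\pi\xi$ and $2\pi(1-\xi)$, and in the second bubble these lengths are exchanged. Attach a half-infinite cylinder to the inside of each bubble, and a half-plane to each unbounded face.

The result is a flat surface $\Sigma(\xi,\eta)$ with four cone points of angle $3\pi$. It is also the union of the strips swept out by the lines perpendicular to the edges. Each strip has a coordinate $\zeta$ in which its edge lies on $\re\zeta=0$, and the strips of the two infinite edges are half-planes.

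The two unbounded faces have finite boundary parts of equal length, so the outer end of $\Sigma$ is isometric to a neighbourhood of infinity in the plane. Conformally, $\Sigma$ is thus a sphere with three punctures. We place the ends of the first and second cylinder at $t=-1$ and $t=1$, and the outer end at $\infty$. The half-turn symmetry of the graph is then $t\mapsto-t$. The quadratic differential $\dd\zeta^2$ has four simple zeros, a pole of order four at $\infty$, and double poles at $\pm1$ with leading coefficient $1$. Therefore
\begin{equation}\label{eq:Q}
\dd\zeta^2=\frac{D(t)}{(t^2-1)^2}\,\dd t^2,\qquad D(t)=-\lambda^2(t^2-1)^2+b(t^2-1)+4,
\end{equation}
where $\lambda^2\neq0$ and $b$ are determined by $(\xi,\eta)$.

A bubble edge of length $2\pi\xi$ and the middle edge lift to cycles $\gamma_1$ and $\gamma_2$ on the elliptic curve $y^2=D(t)$. They meet once, so they form a homology basis. With suitable orientations,
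\begin{equation}\label{eq:periods}
\oint_{\gamma_1}\frac{\sqrt{D}}{t^2-1}\,\dd t=4\pi\ii\xi,\qquad \oint_{\gamma_2}\frac{\sqrt{D}}{t^2-1}\,\dd t=4\pi\ii\eta .
\end{equation}

\begin{lemma}\label{lem:jac}
The numbers $\lambda^2$ and $b$ are real-analytic functions of $(\xi,\eta)$. Each local branch of $\lambda$ is a local diffeomorphism, and the absolute value of its Jacobian is
\[
2|\lambda|^2\iint_{\C}\frac{\dd A(t)}{|D(t)|},
\]
where $\dd A$ denotes area.
\end{lemma}

\begin{proof}
Stretch the strips of finite width affinely. This maps $\Sigma(\xi,\eta)$ onto a nearby surface $\Sigma(\xi',\eta')$ quasiconformally, with dilatation close to $0$. The map fixes $\pm1$ and $\infty$, so it tends to the identity as $(\xi',\eta')\to(\xi,\eta)$. It is an isometry on the strips of the infinite edges, so the differentials converge on an open set. Hence $\lambda^2$ and $b$ are continuous.

The derivatives of the integrand in \eqref{eq:periods} with respect to $b$ and $\lambda$ are
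\[
\frac{\dd t}{2\sqrt D}\qquad\text{and}\qquad-\frac{\lambda(t^2-1)\,\dd t}{\sqrt D}.
\]
The first is holomorphic. The second has double poles, without residues, at the two points over $\infty$. The product of the second with a primitive of the first has residue $1/(2\lambda)$ at each of these points. By Riemann's bilinear relation, the Jacobian determinant of the two periods with respect to $(b,\lambda)$ is $\pm2\pi\ii/\lambda\ne0$. The inverse function theorem now gives analyticity, and
\[
\dd\lambda=\pm\lambda(\varpi_2\,\dd\xi-\varpi_1\,\dd\eta),\qquad \varpi_l=\oint_{\gamma_l}\frac{\dd t}{\sqrt D}.
\]
Finally, $|\im(\overline{\varpi_1}\varpi_2)|$ is the area of the period parallelogram, which equals $2\iint|D|^{-1}\dd A$.
\end{proof}

\subsection{Comparison with the order star}

\begin{lemma}\label{lem:compare}
Let $\xi=(j+\frac12)/n$ and $\eta=(k-\frac12)/n$ range over a compact subset of $(0,1)\times(0,\infty)$. Then, uniformly as $n\to\infty$,
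\[
\omega_{j,k}^2/n^2=\lambda(\xi,\eta)^2+\OO(n^{-5/4}).
\]
\end{lemma}

\begin{proof}
Let $R$ belong to the root $\omega=\pm\omega_{j,k}$, with the sign chosen so that $L$ visits $-1$ first.

\smallskip
\emph{Step 1: a decomposition of the $t$-plane.} The singular values of $R$ lie in $\{0,1,\infty\}$. So each component of $R^{-1}(\C\setminus\mathbb R)$, which we call a \emph{cell}, is mapped conformally onto a half-plane. A cell has three corners, over $0$, $1$ and $\infty$. It contains one arc of $\Gamma$, running from a point where $R=1$ to a point where $R=-1$. We call \emph{special} the four cells that contain the arcs of $L$ adjacent to $\pm1$.

By Lemma~\ref{lem:star}, the other cells come in pairs. Each pair surrounds a point at which $R$ takes a value $c\in\{0,1,\infty\}$ simply. This point is the zero or pole inside a petal, or a point of $L\setminus\{\pm1\}$ where $R=1$. Let $M$ be a M\"obius map that sends $c$ to $-1$ and the other two values to $0$ and $\infty$. Then $\log M(R)$ maps the pair onto a horizontal strip of width $2\pi$.

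Neighbouring pairs along $L$ share a boundary line. So do the pairs of neighbouring petals on the same side of $L$. The complement of the special cells therefore consists of two half-planes, a strip of width $2\pi(k-1)$, two strips of width $2\pi j$ and two strips of width $2\pi(m-j)$. Some widths may be zero. These pieces are attached to the sides of the special cells in the same pattern as the edges of the graph of $\Sigma$ are attached to its four vertices.

\smallskip
\emph{Step 2: a quasiconformal map.} Multiply all lengths on $\Sigma(\xi,\eta)$ by $n$. Three strips meet at each cone point. From each of them take the substrip of width $\pi/2$ along the boundary line through that point, and let $\mathcal T$ be the union of these three substrips. The four copies of $\mathcal T$ have disjoint interiors. What remains of the surface is exactly the list of strips and half-planes found in Step 1.

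Parametrise each of the three boundary lines of $\mathcal T$ by signed arc length $r$, measured from the point nearest to the cone point. Parametrise the three sides of the upper half-plane by $r=\log|M(R)|$, up to sign, where $M$ sends the opposite corner to $-1$. The sides are then $-\ee^r$, $1+\ee^r$ and $1/(1+\ee^r)$.

There is a fixed quasiconformal map of $\mathcal T$ onto the upper half-plane that respects these parametrisations. Indeed, each end of $\mathcal T$ is a half-strip $\{r+\ii\vartheta:\ r\ge r_0,\ 0\le\vartheta\le\pi\}$. On one end, with $r_0$ large, we use
\[
r+\ii\vartheta\mapsto\ee^{r+\ii\vartheta}+1-\vartheta/\pi,
\]
whose dilatation is $\OO(\ee^{-r})$. On the other two ends we compose this map with the powers of $R\mapsto1-1/R$. On the compact remainder we take any quasiconformal extension of the resulting piecewise smooth boundary map. Composition with $1/R$ gives such a map onto the lower half-plane.

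We use these maps on the four copies of $\mathcal T$, and isometries on the remaining strips. They fit together to give a quasiconformal map $\Phi$ from the $t$-plane of $\Sigma$ to the $t$-plane of $R$, fixing $\pm1$ and $\infty$. Its dilatation $\mu$ vanishes outside the copies of $\mathcal T$, and
\begin{equation}\label{eq:mu}
|\mu|\le\min(c_0,C_0\ee^{-d}),
\end{equation}
where $d$ is the flat distance to the nearest cone point. The constants $c_0<1$ and $C_0$ are absolute.

\smallskip
\emph{Step 3: $\Phi$ is close to the identity.} By compactness, we may restrict $(\xi,\eta)$ to a small neighbourhood of one point. The zeros of $D$ are then uniformly bounded and separated from each other and from $\pm1$. There is also a fixed closed disc $\Delta$ in the interior of the strip of an infinite edge. For large $n$ it is disjoint from the copies of $\mathcal T$.

Let $\mathcal D$ be the union of the four discs of radius $\delta=n^{-5/8}$ about the zeros of $D$. Outside $\mathcal D$ we have $d\ge cn\delta^{3/2}=cn^{1/16}$, so $\mu=\OO(n^{-2})$ there by \eqref{eq:mu}. Write $\Phi=\Phi_2\circ\Phi_1$, where both maps fix $\pm1$ and $\infty$, and $\Phi_1$ has dilatation $\mu\mathbf 1_{\mathcal D}$. We use the standard facts on the Beltrami equation in \cite[Chapter V]{Ahlfors}.

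The dilatation of $\Phi_2$ is $\OO(n^{-2})$ everywhere, so $\Phi_2(t)=t+\OO(n^{-2})$ on bounded sets. Up to an affine map, $\Phi_1(t)$ is $t$ plus the Cauchy transform of a function supported in $\mathcal D$. The $L^2$ norm of this function is at most $\|\mu\mathbf 1_{\mathcal D}\|_2/(1-c_0)=\OO(\delta)$, so its $L^1$ norm is $\OO(\delta^2)$. The Cauchy transform is therefore $\OO(\delta^2)$ on $\Delta$ and at $\pm1$. We conclude that
\[
\Phi(t)=t+\OO(n^{-5/4})\qquad\text{on }\Delta .
\]

\smallskip
\emph{Step 4: the Schwarzian derivative.} On $\Delta$ the map $\Phi$ is conformal and $\log R\circ\Phi=\pm n\zeta+\mathrm{const}$, with $\zeta$ as in \eqref{eq:Q}. We have
\[
-2\{R,t\}=\bigl((\log R)'\bigr)^2-2\{\log R,t\}.
\]
By Cauchy's estimates, on a smaller disc,
\[
-2n^{-2}(t^2-1)^2\{R,t\}=D(t)+\OO(n^{-5/4}).
\]
By Lemma~\ref{lem:pade}, the left-hand side is a polynomial of degree four with leading coefficient $-\omega^2/n^2$. Comparing leading coefficients proves the lemma.
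\end{proof}

\subsection{The limiting distribution}

\begin{theorem}\label{thm:asymp}
Let $W(\xi,\eta)$ be the value of $\lambda$ in \eqref{eq:Q} that has positive real part.
\begin{enumerate}
\item[(i)] $W$ is a well-defined real-analytic diffeomorphism of $(0,1)\times(0,\infty)$ onto $\RR$.
\item[(ii)] As $n\to\infty$, uniformly while the argument of $W$ stays in a compact set,
\[
\omega_{j,k}=nW\!\left(\frac{j+\frac12}{n},\frac{k-\frac12}{n}\right)+\OO(n^{-1/4}).
\]
\item[(iii)] For every continuous function $\varphi$ on $\C$ with compact support,
\[
\frac1{n^2}\sum_{j,k}\varphi\Bigl(\frac{\omega_{j,k}}n\Bigr)\longrightarrow\iint_{\RR}\varphi(\lambda)\rho(\lambda)\,\dd A(\lambda),\qquad
\frac1{\rho(\lambda)}=2|\lambda|^2\iint_{\C}\frac{\dd A(t)}{|D(t)|},
\]
where $D$ is the polynomial \eqref{eq:Q} that belongs to $W^{-1}(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $(\xi,\eta)$ is a limit of scaled labels. By Theorem~\ref{thm:region} and Lemma~\ref{lem:compare}, $\lambda$ lies in the closure of $\RR\cup(-\RR)$. The local branches of $\lambda$ are open maps by Lemma~\ref{lem:jac}, so $\lambda$ lies in the interior of this closure, which is $\RR\cup(-\RR)$. Hence $W$ is a well-defined local diffeomorphism into $\RR$, and (ii) follows from Lemma~\ref{lem:compare}.

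Since $\RR$ is simply connected, (i) will follow once we show that $W$ is proper. Suppose, to the contrary, that $(\xi,\eta)$ leaves every compact set while $W(\xi,\eta)\to\lambda_*\in\RR$.

First, $b$ stays bounded. Otherwise, along a subsequence, one pair of zeros of $D$ tends to $\pm1$ and the other to $\infty$. A bubble edge joins a zero of one pair to a zero of the other, so it crosses the annulus $2<|t|<3$. Its length is then at least $c|b|^{1/2}$, whereas it cannot exceed $2\pi$. We may therefore assume that $D$ converges to a polynomial $D_*$.

If the zeros of $D_*$ were simple, the flat distances between the four zeros would be bounded above and below. The edge lengths would then be bounded below. The middle edge would also have bounded length, since any path between its endpoints crosses its strip. This contradicts our assumption, so $D_*$ has a multiple zero.

On the elliptic curve, all periods of $\dd\zeta$ are imaginary, and $\re\zeta$ takes the same value at the four cone points. Passing to the limit, $\re\int\sqrt{D_*}\,(t^2-1)^{-1}\dd t=0$ along any path between two zeros of $D_*$. As $D_*$ is a quadratic in $t^2$, there are two cases.
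\begin{itemize}
\item $D_*(0)=0$. Then $D_*=t^2y^2$ with $y^2=4+\lambda_*^2(1-t^2)$, and $\dd\zeta=y^2\,\dd y/(y^2-4)$. The integral from $y=0$ to $y=\sqrt{4+\lambda_*^2}$ has real part $2\psi_0(\lambda_*)$.
\item $D_*$ is a square. Then $\dd\zeta=\bigl(\pm\ii\lambda_*-2/(t^2-1)\bigr)\dd t$. Writing $\lambda_*=\pm\ii(1+\cosh\theta)$, its zeros are $\tanh(\theta/2)$ and $-\tanh(\theta/2)$. The integral between them has real part $2\psi_\pm(\lambda_*)$.
\end{itemize}
In either case one of $\psi_0,\psi_+,\psi_-$ vanishes at $\lambda_*$, contrary to $\lambda_*\in\RR$. This proves (i).

For (iii), Proposition~\ref{prop:peel} shows that only labels with $k\le Cn$ contribute to the sum. In the limit it also gives $|W|\ge\pi(\eta-1)$, so $\varphi\circ W$ vanishes for large $\eta$. Among the contributing labels, $\OO(\epsilon n^2+n)$ have one of $\xi$, $1-\xi$, $\eta$ smaller than $\epsilon$. By (ii), the others give a Riemann sum, up to an error $o(1)$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain the limit $\iint\varphi\circ W\,\dd\xi\,\dd\eta$. The formula for $\rho$ now follows from Lemma~\ref{lem:jac}.
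\end{proof}

\begin{corollary}
The limit points of the scaled roots of $h_{n-1}$, as $n\to\infty$, form exactly the closure of $\RR\cup(-\RR)$. The smallest modulus of a root of $h_{n-1}$ exceeds $\lambda_cn$ for every $n$, and is asymptotic to $\lambda_cn$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:region} and~\ref{thm:asymp}, noting that $\lambda_c$ lies on the boundary of $\RR$.
\end{proof}

\begin{remark}
Neighbouring roots in the bulk are a distance of order one apart, so Theorem~\ref{thm:asymp}(ii) resolves individual roots. We do not claim that the exponent $1/4$ is optimal, or that the estimate is uniform up to the boundary of $\RR$. Theorems~\ref{thm:count} and~\ref{thm:region} carry no such restriction. By \cite[Section 2.2]{CDHI}, all three theorems are also statements about the poles of the corresponding solutions of $\sigma$-Painlev\'e V.
\end{remark}

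\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., American Mathematical Society, 2006.

\bibitem{ADHW} A.~Asheim, A.~Dea\~no, D.~Huybrechs and H.~Wang, A Gaussian quadrature rule for oscillatory integrals on a bounded interval, \emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1212.1293.

\bibitem{BCD} A.~Barhoumi, A.~F. Celsus and A.~Dea\~no, Global phase portrait and large degree asymptotics for the kissing polynomials, \emph{Stud. Appl. Math.} 147 (2021); arXiv:2008.08724.

\bibitem{Bertola} M.~Bertola, On the location of poles for the Ablowitz--Segur family of solutions to the second Painlev\'e equation, \emph{Nonlinearity} 25 (2012), 1179--1185.

\bibitem{BO} A.~Borodin and A.~Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} 37 (2000), 386--396.

\bibitem{CDHI} A.~F. Celsus, A.~Dea\~no, D.~Huybrechs and A.~Iserles, The kissing polynomials and their Hankel determinants, \emph{Trans. Math. Appl.} 6 (2022); arXiv:1504.07297.

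\bibitem{CS} A.~F. Celsus and G.~L.~F. Silva, Supercritical regime for the kissing polynomials, \emph{J. Approx. Theory} 255 (2020); arXiv:1903.00960.

\bibitem{Deano} A.~Dea\~no, Large degree asymptotics of orthogonal polynomials with respect to an oscillatory weight on a bounded interval, \emph{J. Approx. Theory} 186 (2014); arXiv:1402.2085.

\bibitem{EG} A.~Eremenko and A.~Gabrielov, Analytic continuation of eigenvalues of a quartic oscillator, \emph{Comm. Math. Phys.} 287 (2009), 431--457.

\bibitem{Gupta} S.~Gupta, Asymptoticity of grafting and Teichm\"uller rays, \emph{Geom. Topol.} 18 (2014), 2127--2188.

\bibitem{HXZ} M.~Huang, S.-X. Xu and L.~Zhang, Location of poles for the Hastings--McLeod solution to the second Painlev\'e equation, \emph{Constr. Approx.} 43 (2016), 463--494.

\bibitem{IN} A.~Iserles and S.~P. N{\o}rsett, \emph{Order Stars}, Chapman \& Hall, 1991.

\bibitem{KMVV} A.~B.~J. Kuijlaars, K.~T.-R. McLaughlin, W.~Van Assche and M.~Vanlessen, The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} 188 (2004), 337--398.

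\bibitem{MR} D.~Masoero and P.~Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} 14 (2018), 002.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{WHN} G.~Wanner, E.~Hairer and S.~P. N{\o}rsett, Order stars and stability theorems, \emph{BIT} 18 (1978), 475--489.

\end{thebibliography}

\end{document}
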